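\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Counterexamples to the $\varphi$-CPE conjecture]{Counterexamples to the $\varphi$-CPE conjecture and the topology of $\varphi$-CPE manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\varphi$-CPE system couples Besse's critical point equation to a smooth map $\varphi:M\to N$. We show that the extension of Besse's conjecture to this system is false in every dimension $m\ge3$ and for every positive coupling constant. For suitable metrics on the target, there are conformally flat counterexamples arbitrarily $C^\infty$-close to the round sphere, and there are counterexamples on every connected sum of manifolds with positive Ricci curvature and copies of $\Sph^1\times\Sph^{m-1}$. In particular, a closed orientable $3$-manifold supports a non-trivial $\varphi$-CPE structure with positive coupling if and only if it admits a metric of positive scalar curvature.
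\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge3$, with scalar curvature $S$ and traceless Ricci tensor $T$. Critical points of the total scalar curvature, among unit volume metrics of constant scalar curvature, are described by the equation
\begin{equation}\label{CPE}\tag{CPE}
\Hess(w)-w\Big(\Ric-\frac{S}{m-1}\,g\Big)=T .
\end{equation}
Besse's conjecture \cite{besse} predicts that only the round sphere admits a non-constant solution $w$. It has been confirmed under many additional assumptions, for instance when
\begin{itemize}
\item[i)] $w\ge-1$ (Hwang \cite{hwang});
\item[ii)] $g$ is locally conformally flat, has harmonic curvature, or is Bach flat (Lafontaine \cite{laf}, Yun--Chang--Hwang \cite{ych}, Qing--Yuan \cite{qy});
\item[iii)] the Weyl and traceless Ricci tensors are small compared with $S$ (Baltazar \cite{bal});
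\item[iv)] $m=3$ and $\Ric\ge0$ (He \cite{he});
\item[v)] $|T|$ is constant (Li--Yu \cite{ly}).
\end{itemize}

Colombo, Mari and Rigoli \cite{cmr} extended the problem to metrics coupled with a smooth map $\varphi:(M,g)\to(N,h)$. For a constant $\alpha$, put
\[
\Ric^\varphi=\Ric-\alpha\,\varphi^*h,\qquad S^\varphi=\tr\Ric^\varphi,\qquad T^\varphi=\Ric^\varphi-\frac{S^\varphi}{m}\,g,
\]
and let $\tau(\varphi)$ be the tension field. Besse's variational problem, with $S^\varphi$ in place of $S$, leads to the system
\begin{equation}\label{phCPE}\tag{$\varphi$-CPE}
\begin{cases}
\Hess(w)-w\Big(\Ric^\varphi-\dfrac{S^\varphi}{m-1}\,g\Big)=T^\varphi\\[0.2cm]
(1+w)\,\tau(\varphi)=-\di\varphi(\nabla w).
\end{cases}
\end{equation}
The role of Einstein metrics is now played by harmonic-Einstein structures, those with $T^\varphi=0$ and $\tau(\varphi)=0$. The counterpart of Besse's conjecture is the subject of \cite{cmr}, although it is not displayed there as a separate statement. It reads as follows.

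\begin{conjecture}\label{conj}
Let $\alpha>0$. If $M$ is closed and \eqref{phCPE} has a non-constant solution $w$, then the structure is harmonic-Einstein. Equivalently, $(M,g)$ is a round sphere and $\varphi$ is constant.
\end{conjecture}

The equivalence follows from Obata's theorem \cite{obata}. The sign $\alpha>0$ is the physical one, and for $\alpha<0$ there is no rigidity at all (Remark \ref{rem_neg}).

We recall three facts from \cite{cmr}, all for $M$ closed and $w$ non-constant. First, $S^\varphi$ is a positive constant \cite[Proposition 12]{cmr}. Second, by \cite[Lemma 13]{cmr},
\begin{equation}\label{KW}
\int_M(1+w)\big(|T^\varphi|^2+\alpha|\tau(\varphi)|^2\big)=0,
\end{equation}
so Conjecture \ref{conj} holds if $w\ge-1$. Third, by \cite[Theorem 7]{cmr} it holds if $\varphi$ is harmonic and
\begin{equation}\label{pinch}
\frac{S^\varphi}{2(m-1)}-\frac{\alpha}{m-2}|\di\varphi|^2\ge\sqrt{\frac{m-2}{2(m-1)}}\,|W^\varphi|+\sqrt{\frac{m}{m-1}}\,|T^\varphi|,
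\end{equation}
where $W^\varphi$ is the Weyl tensor formed with $\Ric^\varphi$ in place of $\Ric$. Further rigidity theorems for related systems can be found in \cite{bmr,bcmmr,cfmr}. To our knowledge, the round sphere was so far the only known closed solution with $\alpha>0$ and $w$ non-constant.

Our first result disproves Conjecture \ref{conj}. We call a solution to \eqref{phCPE} \emph{non-trivial} if $w$ is non-constant, $g$ is not Einstein, and neither $T^\varphi$ nor $\tau(\varphi)$ vanishes identically. In the next two statements $N$ is an arbitrary closed manifold with
\[
\dim N\ge \frac{m(m+7)}{2},
\]
and the metric $h$ on $N$ is part of the construction.

\begin{theorem}\label{thm_sphere}
Let $m\ge3$, $\alpha>0$ and $A>1$, and let $x$ be a coordinate function on the unit sphere $(\Sph^m,g_0)$. For each small $\eps>0$ there are a smooth metric $h_\eps$ on $N$, a smooth injective map $\varphi_\eps:\Sph^m\to N$ and a non-trivial solution $(g_\eps,w_\eps)$ to \eqref{phCPE} on $\Sph^m$. The metric $g_\eps$ is rotationally symmetric and
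\[
g_\eps\to g_0,\qquad w_\eps\to Ax,\qquad \varphi_\eps^*h_\eps\to0\qquad\text{in $C^\infty$ as }\eps\to0 .
\]
\end{theorem}

These metrics are conformally flat, have positive curvature operator, and satisfy \eqref{pinch} strictly. Hence the harmonicity of $\varphi$ cannot be removed from \cite[Theorem 7]{cmr}, however strong the pinching. Also, $A$ can be taken arbitrarily close to $1$, so the condition $w\ge-1$ is sharp.

The second result shows that the conjecture also fails topologically.

\begin{theorem}\label{thm_sum}
Let $m\ge3$ and $\alpha>0$. Let $M^m$ be a finite connected sum whose summands are closed manifolds admitting positive Ricci curvature or copies of $\Sph^1\times\Sph^{m-1}$. Then there are a smooth metric $h$ on $N$, a smooth injective map $\varphi:M\to N$ and a non-trivial solution $(g,w)$ to \eqref{phCPE} on $M$.
\end{theorem}

Every solution with $\alpha>0$ and $w$ non-constant has $S=S^\varphi+\alpha|\di\varphi|^2>0$. On the other hand, a closed orientable $3$-manifold of positive scalar curvature is a connected sum of spherical space forms and copies of $\Sph^1\times\Sph^2$, by Perelman's work \cite{perelman} (see also \cite{marques}). In dimension three we thus obtain a complete answer.

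\begin{corollary}
Let $\alpha>0$. A closed orientable $3$-manifold supports a non-trivial solution to \eqref{phCPE}, for some target, if and only if it admits a metric of positive scalar curvature.
\end{corollary}

The next statement shows that a counterexample involving a non-constant map needs a definite amount of positive curvature in the target.

\begin{proposition}\label{prop_rigid}
Let $\alpha>0$ and assume that $(N,h)$ has sectional curvature at most $\alpha/(m-1)$. If $M$ is closed and \eqref{phCPE} has a non-constant solution $w$, then $\varphi$ is constant. For such targets, Conjecture \ref{conj} is therefore equivalent to Besse's conjecture.
\end{proposition}

The Bochner argument behind this proposition is known for harmonic-Einstein structures and for static solutions, see \cite{cmar} and \cite[Theorem C]{cfmr}. We only adapt it to a potential that changes sign.

We stress what is not proved here. Besse's original conjecture, the case of constant $\varphi$, is not settled. Our examples also say nothing about Conjecture \ref{conj} for harmonic $\varphi$, or for a target metric fixed in advance.

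Let us describe the method. We use the first equation in \eqref{phCPE} to \emph{define} the tensor $\alpha\varphi^*h$, which turns the equation into an inequality of sub-static type. The second equation then follows from the Bianchi identity and a suitable choice of $h$. This develops the observation of Hamilton \cite{hamilton} and DeTurck--Koiso \cite{dk} that the identity map $(M,g)\to(M,\Ric)$ is harmonic when $\Ric>0$.

The difficulty is that, by \eqref{KW}, the function $1+w$ must change sign. Along its zero set the system degenerates and forces $\di\varphi(\nabla w)=0$, so $\varphi$ cannot be an immersion there. If $\varphi$ folded, the two sides would impose competing conditions on $h$. We construct a local solution in which $\varphi$ has instead a cuspidal edge, whose two sheets separate at fifth order. This allows us to choose $h$ independently on the two sides. Section \ref{sec_red} carries out this reduction. The remaining sections prove Theorem \ref{thm_sphere}, Theorem \ref{thm_sum} and Proposition \ref{prop_rigid}, in this order.

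\section{Reduction of \eqref{phCPE} to an inequality}\label{sec_red}

Throughout, $\ell=m-1\ge2$ and $\sigma$ is the round metric of $\Sph^\ell$. Given constants $\Lambda,\kappa$, we consider pairs $(g,f)$ satisfying
\begin{equation}\label{lap}
\Delta f=-\Lambda f+m\kappa ,
\end{equation}
and on $\{f\ne0\}$ we define
\begin{equation}\label{defQ}
Q=\Ric-\Lambda g-\frac{\Hess(f)-\kappa g}{f}.
\end{equation}
The tensor $fQ$ is smooth everywhere. From \eqref{lap}, the contracted Bianchi identity and $\diver\Hess(f)=\di\Delta f+\Ric(\nabla f,\cdot)$ we get
\begin{equation}\label{bianchi}
\tr(fQ)=f\,(S-\ell\Lambda),\qquad \diver(fQ)=\frac f2\,\di S .
\end{equation}
We call a symmetric $2$-tensor $B$ \emph{conserved} if $\diver(fB)=\frac f2\,\di\tr B$. By \eqref{bianchi}, $Q$ is conserved on $\{f\ne0\}$. Moreover, every smooth map satisfies
\begin{equation}\label{stress}
\diver(f\varphi^*h)-\frac f2\,\di|\di\varphi|^2=h\big(f\tau(\varphi)+\di\varphi(\nabla f),\,\di\varphi(\cdot)\big).
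\end{equation}

\begin{lemma}\label{lem_equiv}
Assume \eqref{lap} with $\Lambda>0$ and $\kappa\ne0$. If $\{f\neq0\}$ is dense and on this set
\begin{equation}\label{sys}
Q=\alpha\,\varphi^*h,\qquad f\tau(\varphi)+\di\varphi(\nabla f)=0,
\end{equation}
then $w=\frac{\Lambda}{m\kappa}f-1$ solves \eqref{phCPE}, and $S^\varphi=\ell\Lambda$.
\end{lemma}

\begin{proof}
The first identity in \eqref{bianchi} gives $S^\varphi=\ell\Lambda$. Multiplying $\Hess(f)=f(\Ric^\varphi-\Lambda g)+\kappa g$ by $\Lambda/(m\kappa)$, we find
\[
\Hess(w)-w(\Ric^\varphi-\Lambda g)=\Ric^\varphi-\frac{\ell\Lambda}{m}g=T^\varphi .
\]
The second equations in \eqref{sys} and in \eqref{phCPE} are proportional.
\end{proof}

\begin{remark}\label{rem_neg}
If $\alpha<0$, every closed Riemannian manifold supports \eqref{phCPE} with $w$ non-constant. Take an eigenvalue $\Lambda>0$ of $-\Delta$ with $\Ric<\frac{\ell}{m}\Lambda g$, a corresponding eigenfunction $w$ of small $C^2$ norm, and set $f=1+w$, $\kappa=\Lambda/m$. Then $Q<0$, and by \eqref{stress} the identity map $(M,g)\to(M,Q/\alpha)$ satisfies \eqref{sys}.
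\end{remark}

Only the product $\alpha h$ enters \eqref{sys}. Until Section \ref{sec_rigid} we may therefore assume $\alpha=1$.

Suppose that $g=\di t^2+a(t)^2\sigma$ and $f=f(t)$. Then \eqref{lap} becomes
\begin{equation}\label{lapt}
\ddot f+\ell\,\frac{\dot a}{a}\dot f=-\Lambda f+m\kappa,
\end{equation}
and $Q=q_1\,\di t^2+q_2\,\sigma$ with
\begin{equation}\label{q12}
\begin{aligned}
q_1&=-\ell\Big(\frac{\ddot a}{a}-\frac{\dot a\dot f}{af}+\frac\kappa f\Big),\\
q_2&=(\ell-1)(1-\dot a^2)-a\ddot a-\Lambda a^2-\frac{a\dot a\dot f-\kappa a^2}{f}.
\end{aligned}
\end{equation}
A tensor $b_1(t)\,\di t^2+b_2(t)\,\sigma$ is conserved if and only if
\begin{equation}\label{cons}
\frac{\di}{\di t}\big(\ell b_2-a^2b_1\big)=2a^2b_1\Big(\frac{\dot f}{f}+(\ell-1)\frac{\dot a}{a}\Big).
\end{equation}

We now construct the local solution near $\{f=0\}$. Let $\mu_1=\ell$ and $\mu_2=2m$ be the first two positive eigenvalues of $\Sph^\ell$. Let $\Phi_1:\Sph^\ell\to\R^m$ be the inclusion and $\Phi_2:\Sph^\ell\to\R^{m(m+1)/2-1}$ the Veronese map. Writing $\delta$ for the Euclidean metric, we have
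\[
|\Phi_j|=1,\qquad\Delta_\sigma\Phi_j=-\mu_j\Phi_j,\qquad\Phi_j^*\delta=\frac{\mu_j}{\ell}\,\sigma .
\]

\begin{lemma}\label{lem_model}
Let $a_0,k>0$ and $\Lambda,\kappa,\eps\in\R$. Near $t=0$ there is a unique analytic solution $(a,f,r_1,r_2)$ of \eqref{lapt} and
\begin{equation}\label{model}
q_2=\frac\eps\ell\sum_{j}\mu_jr_j^2,\qquad \frac{\di}{\di t}\big(fa^\ell\dot r_j\big)=\mu_jfa^{\ell-2}r_j\quad(j=1,2)
\end{equation}
with $a(0)=a_0$, $f(0)=0$, $\dot f(0)=k$, $r_j(0)=1$. It is defined on an interval that is locally uniform in the parameters, it depends smoothly on them, and $\dot a(0)=\kappa a_0/k$. The map $\Psi=(r_1\Phi_1,r_2\Phi_2)$ has the following properties.
\begin{itemize}
\item[i)] $\diver(f\nabla\Psi)=0$, $Q=\eps\,\Psi^*\delta$, and $\Psi$ is an immersion where $t\neq0$.
\item[ii)] If $\kappa\ne0$, then $\Psi$ is injective in a neighbourhood of $\{t=0\}$.
\end{itemize}
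If $\kappa=0$, then $a$ is even and $f$ is odd.
\end{lemma}

We refer to $(g,f)$ as the \emph{model} with parameters $(a_0,k,\Lambda,\kappa,\eps)$.

\begin{proof}
Take $\xi=f$ as the independent variable, with unknowns
\[
z=(\dot f,a,r_1,r_2),\qquad p=\Big(\frac{\dot a\dot f}{a}-\kappa,\ \dot f\dot r_1,\ \dot f\dot r_2\Big).
\]
By \eqref{lapt}, \eqref{q12} and \eqref{model}, the system takes the form
\[
z'=F(\xi,z,p),\qquad p'+\frac p\xi=G(\xi,z,p),
\]
where $F,G$ are analytic in all variables and parameters as long as $\dot f,a\ne0$. Its bounded solutions are those of
\[
z(\xi)=z(0)+\xi\int_0^1F\,\di s,\qquad p(\xi)=\xi\int_0^1s\,G\,\di s,
\]
where $F,G$ are evaluated at $(s\xi,z(s\xi),p(s\xi))$. These equations define a contraction on a ball of bounded holomorphic functions on a small disc, depending holomorphically on the parameters. This gives existence, uniqueness and smooth dependence, and $t$ is recovered from $\di t=\di\xi/\dot f$. The condition $p(0)=0$ says that $\dot a(0)=\kappa a_0/k$ and $\dot r_j(0)=0$. The parity statement follows from uniqueness. We shrink the interval so that $\dot f>0$ on it.

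The second equation in \eqref{model} is $\diver(f\nabla\Psi)=0$. It also implies that $r_j\ge1$ and that $\dot r_j$ has the sign of $t$. Thus
\[
\Psi^*\delta=\sum_j\dot r_j^2\,\di t^2+\frac1\ell\sum_j\mu_jr_j^2\,\sigma
\]
is positive definite for $t\ne0$, and it is conserved by \eqref{stress}. The tensor $Q-\eps\Psi^*\delta$ is then conserved and has the form $\zeta\,\di t^2$. By \eqref{cons}, $f^2a^{2\ell}\zeta$ is constant on each side of $t=0$. Since $f\zeta$ is bounded, $\zeta=0$. This proves i).

For ii), use the variable $s=\int_0^t\di t/a$. Then $Lr_j=\mu_jr_j$, where
\[
L=\partial_s^2+\Big(\frac{f_s}{f}+(\ell-1)\frac{a_s}{a}\Big)\partial_s .
\]
From $\dot a(0)=\kappa a_0/k$ and $\ddot f(0)=\kappa$ we get $f_{ss}(0)/(2f_s(0))=\kappa a_0/k$. Hence
\[
L=\partial_s^2+\Big(\frac1s+b+O(s)\Big)\partial_s,\qquad b=\frac{\ell\kappa a_0}{k}\ne0 .
\]
Let $U,V$ be the power series without constant term that solve $LU=1$ and $LV=U$. Since $Ls^i=i^2s^{i-2}+ib\,s^{i-1}+O(s^i)$,
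\[
U=\frac{s^2}{4}-\frac{b}{18}s^3+O(s^4),\qquad V=\frac{s^4}{64}-\frac{17\,b}{3600}s^5+O(s^6).
\]
Moreover, $X_j:=(r_j-1)/\mu_j=U+\mu_jV+O(s^6)$. Therefore
\[
\frac{X_2-X_1}{\mu_2-\mu_1}-\frac{X_1^2}{4}=V-\frac{U^2}{4}+O(s^6)=\frac{b}{450}\,s^5+O(s^6).
\]
The left-hand side is analytic in $s$, so it is strictly monotone near $s=0$. It is also a function of $(r_1,r_2)$, the norms of the two components of $\Psi$. Thus $\Psi$ determines $s$, and then $r_1\Phi_1$ determines the point of $\Sph^\ell$.
\end{proof}

\begin{definition}
A pair $(g,f)$ on a closed manifold $M$ is \emph{admissible}, with constants $\Lambda>0$ and $\kappa\in\R$, if:
\begin{itemize}
\item[a)] \eqref{lap} holds on $M$;
\item[b)] $\Sigma=\{f=0\}$ is non-empty, and near each of its components $(g,f)$ is a model with these $\Lambda,\kappa$ and with $\eps>0$;
\item[c)] $Q$ is positive definite on $M\setminus\Sigma$.
\end{itemize}
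\end{definition}

\begin{proposition}\label{prop_real}
Let $(g,f)$ be admissible with $\kappa\ne0$, and let $n=\dim N\ge m(m+7)/2$. Then there are a metric $h$ on $N$ and a smooth injective map $\varphi:M\to N$ satisfying \eqref{sys}. The resulting solution to \eqref{phCPE} is non-trivial.
\end{proposition}

\begin{proof}
\textbf{Step 1: the map.} Let $C$ be a thin closed collar of $\Sigma$. On each component of $C$ let $\varphi_0$ be the map $\sqrt\eps\,\Psi$, translated so that different components have disjoint images. By Lemma \ref{lem_model}, $\varphi_0$ is injective, is an immersion off $\Sigma$, and satisfies \eqref{sys} for the Euclidean metric.

Choose a smooth function $\theta\ge0$ on $M$ whose zero set is a smaller closed collar $C'$. Choose a cut-off $\chi$ supported in the interior of $C$ and equal to $1$ near $C'$, and an embedding $\iota:M\to\R^{2m}$. Define
\[
\varphi=(\chi\varphi_0,\ \theta,\ \theta\iota,\ 0):M\to\R^n .
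\]
On $\{\theta>0\}$ the map $(\theta,\theta\iota)$ is an injective immersion, while on $C'$ we have $\varphi=(\varphi_0,0)$. So $\varphi$ is injective, and it is an immersion off $\Sigma$. As $M$ is compact, $Y=\varphi(M\setminus\Sigma)$ is a closed embedded submanifold of $\mathcal O=\R^n\setminus\varphi(\Sigma)$.

\smallskip
\noindent\textbf{Step 2: the metric.} Let $h'$ be a metric on a tubular neighbourhood of $Y$ in $\mathcal O$ such that $\varphi^*h'=Q$; this uses c). Let $0\le\chi'\le1$ be compactly supported in that neighbourhood and equal to $1$ on $\varphi(\overline{M\setminus C'})$. Since $\varphi^*\delta=Q$ on $C'\setminus\Sigma$, the metric $h_0=\chi'h'+(1-\chi')\delta$ on $\R^n$ satisfies $\varphi^*h_0=Q$. It is Euclidean outside a compact subset of $\mathcal O$.

The field
\[
Z=\tau_{h_0}(\varphi)+\frac{\di\varphi(\nabla f)}{f}
\]
vanishes near $\Sigma$, so it has compact support in $Y$. Because $Q$ is conserved, \eqref{stress} shows that $Z$ is $h_0$-normal to $Y$. Hence there is $u\in C_c^\infty(\mathcal O)$ with
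\[
u=0\quad\text{and}\quad\nabla^{h_0}u=\frac{Z}{\tr Q}\qquad\text{along }Y .
\]
Set $h=e^{2u}h_0$. Then $\varphi^*h=Q$ and $\tau_h(\varphi)=\tau_{h_0}(\varphi)-(\tr Q)\nabla^{h_0}u$, so \eqref{sys} holds. Finally, identify $\R^n$ with a chart of $N$, and extend to $N$ the restriction of $h$ to a ball containing $\varphi(M)$.

\smallskip
\noindent\textbf{Step 3: non-triviality.} The function $w$ is a non-constant eigenfunction with eigenvalue $\Lambda$. Also, $S=\ell\Lambda+\tr Q>\ell\Lambda$ off $\Sigma$. If $g$ were Einstein, Lichnerowicz's estimate would give $\Lambda\ge S/\ell$, a contradiction. If $T^\varphi\equiv0$, then $\Hess(w)=-\frac\Lambda m wg$, and $g$ would be round by Obata's theorem. Finally, $\tau(\varphi)=-\di\varphi(\nabla f)/f$ is non-zero wherever $f\ne0$ and $\nabla f\neq0$.
\end{proof}

It remains to construct admissible pairs. Condition c) is open, and the next lemma restores a) after a cut-off. The idea goes back to Moser's treatment of volume forms \cite{moser}.

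\begin{lemma}\label{lem_corr}
Let $O=I\times\Sph^\ell$, with $I$ a bounded open interval. Let $g_j\to g$, $u_j\to u$ and $F_j\to F$ in $C^\infty(\overline O)$, where $g_j,g$ are metrics and $\di u\ne0$ on $\overline O$. Assume that the errors $e_j=F_j-\Delta_{g_j}u_j$ are supported in a fixed compact subset of $O$ and tend to $0$. Assume also that either $F\not\equiv0$, or $\int_Oe_j\,\di v_{g_j}=0$ for all $j$. Then for large $j$ there are metrics $g_j'$, equal to $g_j$ outside a fixed compact subset of $O$, such that
\[
\Delta_{g_j'}u_j=F_j,\qquad\|g_j'-g_j\|_{C^i}\le C_i\|e_j\|_{C^i}\quad\text{for all }i .
\]
If all the data are $O(m)$-invariant, so are the $g_j'$.
\end{lemma}

\begin{proof}
If $F\not\equiv0$, fix $\chi\in C_c^\infty(O)$ with $\int\chi F\,\di v_g\ne0$, invariant if the data are, and define $s_j\in\R$ by
\[
\int_O(e_j+s_j\chi F_j)\,\di v_{g_j}=0 .
\]
In the other case take $s_j=0$ and $\chi=0$. In both cases $|s_j|\le C\|e_j\|_{C^0}$.

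We next solve $\diver_{g_j}Y_j=e_j+s_j\chi F_j$ with $Y_j$ compactly supported. Write $(e_j+s_j\chi F_j)\,\di v_{g_j}=\phi\,\di t\,\di v_\sigma$, put $\bar\phi=\int_I\phi\,\di t$, and fix $\beta\in C_c^\infty(I)$ of integral one. Then $\phi-\beta\bar\phi$ is the $t$-derivative of a compactly supported function. Since $\bar\phi$ has mean zero, $\beta\bar\phi=\diver_\sigma(\beta\nabla^\sigma\Delta_\sigma^{-1}\bar\phi)$. This produces $Y_j$, equivariantly, with $\|Y_j\|_{C^i}\le C_i\|e_j\|_{C^i}$.

The vector field and the volume form
\[
X_j=\frac{\nabla^{g_j}u_j+Y_j}{1+s_j\chi},\qquad\omega_j=(1+s_j\chi)\,\di v_{g_j}
\]
satisfy $\di(i_{X_j}\omega_j)=F_j\,\omega_j$, and $X_j(u_j)>0$ for large $j$. There is a unique metric $g_j'$ with volume form $\omega_j$, such that $g_j'(X_j,\cdot)=\di u_j$ and $g_j'$ is proportional to $g_j$ on $\ker\di u_j$. It satisfies $\Delta_{g_j'}u_j=F_j$. It depends smoothly and pointwise on $(g_j,\di u_j,Y_j,s_j\chi)$, and it equals $g_j$ where $Y_j$ and $s_j\chi$ vanish. The estimate follows.
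\end{proof}

\section{Proof of Theorem \ref{thm_sphere}}

In this section ``invariant'' refers to the group $O(m)$ of isometries of $\Sph^m$ that preserve $x$, and $O(\eps^2)$ is meant in every $C^i$ norm. Put
\[
c=-1/A\in(-1,0),\qquad f_0=x-c,\qquad\kappa=-c>0 .
\]
Then $(g_0,f_0)$ satisfies \eqref{lap} with $\Lambda=m$, and its tensor $Q$ vanishes. Near $\{x=c\}$ it is the model with $a_0=k=\sqrt{1-c^2}$ and $\eps=0$, by the uniqueness in Lemma \ref{lem_model} applied to the equations for $(a,f)$, which decouple when $\eps=0$. Let $\Psi_0$ be the corresponding map.

\smallskip
\noindent\textbf{Step 1.} \emph{There is a smooth invariant tensor $B$ on $\Sph^m$ which is conserved with respect to $(g_0,f_0)$, equals $\Psi_0^*\delta$ near $\{x=c\}$, is positive definite off $\{x=c\}$, and satisfies}
\begin{equation}\label{balance}
\int_{\Sph^m}x\,\tr B=0 .
\end{equation}

Here $a^2=1-x^2$ and $\di t=\di x/a$. We look for $B=b_1\,\di t^2+b_2\,\sigma$. We take $b_1\in C^\infty([-1,1])$ positive except at $c$, and equal near $c$ to the coefficient of $\di t^2$ in $\Psi_0^*\delta$. In particular $b_1=O((x-c)^2)$. Define
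\[
D(x)=\frac{1-x^2}{x-c}-(\ell-1)x,\qquad\beta(x)=\mu_1+\mu_2+2\int_c^xb_1D,
\]
and set $\ell b_2=\beta+(1-x^2)b_1$. By \eqref{cons}, $B$ is conserved and coincides with $\Psi_0^*\delta$ near $\{x=c\}$.

The quadratic polynomial $(x-c)D$ is positive at $c$ and negative at $\pm1$. So there are $s_\pm$ such that $D$ has signs $+,-,+,-$ on the intervals
\[
(-1,s_-),\quad(s_-,c),\quad(c,s_+),\quad(s_+,1).
\]
As $D$ takes both signs on each side of $c$, we can add to $b_1$ non-negative bump functions supported in $(-1,c)\cup(c,1)$ so that
\begin{equation}\label{poles}
\beta(-1)=\beta(1)=0 .
\end{equation}
For the same reason, each side of $c$ supports a bump function $b\ge0$, $b\not\equiv0$, with $\int bD=0$. Adding a positive multiple of one of these two preserves \eqref{poles}, and lets us arrange that
\begin{equation}\label{J}
\int_{-1}^1\frac{b_1\,(1-x^2)^{m/2}}{x-c}\,\di x=0 .
\end{equation}

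The signs of $D$, together with \eqref{poles} and $\beta(c)>0$, give $\beta>0$ on $(-1,1)$. Hence $b_2>0$ there. To check smoothness at the poles, write
\[
B=b_1g_0+\frac\gamma\ell\,\sigma,\qquad\gamma=\beta-(\ell-1)(1-x^2)b_1 .
\]
By \eqref{poles} and $D(\pm1)=\mp(\ell-1)$, both $\gamma$ and $\gamma'$ vanish at $\pm1$. Since $(1-x^2)^2\sigma=(1-x^2)g_0-\di x^2$ is smooth on $\Sph^m$, so is $B$, and $B=b_1g_0>0$ at the poles.

Finally, the conservation law reads $\diver B-\frac12\di\tr B=-B(\nabla x,\cdot)/f_0$. We pair it with $\nabla x$ and integrate, using $\Hess(x)=-xg_0$. The result is
\[
\frac{m-2}{2}\int_{\Sph^m}x\tr B=\int_{\Sph^m}\frac{B(\nabla x,\nabla x)}{x-c},
\]
and the right-hand side vanishes by \eqref{J}.

\smallskip
\noindent\textbf{Step 2.} \emph{There is a smooth family of invariant solutions $(\hat g_\eps,\hat f_\eps)$ to \eqref{lap}, with constants $\Lambda_\eps$ and $\kappa$, starting at $(g_0,f_0)$, whose tensors $\hat Q_\eps$ satisfy}
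\begin{equation}\label{firstorder}
\hat f_\eps\hat Q_\eps=\eps f_0B+O(\eps^2),\qquad\Lambda_\eps=m+O(\eps^2).
\end{equation}

By \eqref{balance} and invariance, $\tr B$ is orthogonal to the kernel of $\Delta_{g_0}+m$. So there is an invariant function $v$ with
\[
-2\ell\,(\Delta_{g_0}+m)v=\tr B .
\]
The metric $\hat g_\eps=e^{2\eps v}g_0$ has scalar curvature
\begin{equation}\label{scal}
m\ell+\eps\tr B+O(\eps^2).
\end{equation}
On invariant functions, $m$ is a simple eigenvalue of $-\Delta_{g_0}$. It therefore continues to a smooth family of eigenvalues $\Lambda_\eps$ of $\hat g_\eps$, with invariant eigenfunctions $x_\eps$ such that $x_0=x$. Put $\hat f_\eps=x_\eps+m\kappa/\Lambda_\eps$. Then \eqref{lap} holds.

Let $Z=\partial_\eps|_{\eps=0}(\hat f_\eps\hat Q_\eps)-f_0B$ and $\lambda=\partial_\eps|_{\eps=0}\Lambda_\eps$. Differentiating \eqref{bianchi}, and using \eqref{scal} and the conservation of $B$, we get
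\[
\diver Z=0,\qquad\tr Z=-\ell\lambda f_0 .
\]
Hence $0=\int(\diver Z)(\nabla x)=\int x\tr Z=-\ell\lambda\int x^2$, so $\lambda=0$. Being invariant and traceless, $Z=\zeta(\di t^2-a^2\sigma/\ell)$. The equation $\diver Z=0$ says that $a^m\zeta$ is constant, and boundedness at the poles gives $Z=0$. This proves \eqref{firstorder}.

\smallskip
\noindent\textbf{Step 3.} \emph{Inserting the model.} The zero set of $\hat f_\eps$ is a single orbit. Let $t$ be the signed $\hat g_\eps$-distance from it, and write $\hat g_\eps=\di t^2+\hat a_\eps^2\sigma$. Let $(\tilde a_\eps,\tilde f_\eps)$ be the model with parameters
\[
\big(\hat a_\eps(0),\ \partial_t\hat f_\eps(0),\ \Lambda_\eps,\ \kappa,\ \eps\big).
\]
Fix $\eta>0$ so small that, for all small $\eps$, the model is defined on $\{|t|\le3\eta\}$ and $B=\Psi_0^*\delta$ there. We claim that on this collar
\begin{equation}\label{close}
\tilde a_\eps-\hat a_\eps=O(\eps^2),\qquad\tilde f_\eps-\hat f_\eps=O(\eps^2).
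\end{equation}
By \eqref{bianchi} and Lemma \ref{lem_model}, the scalar curvature of the model is also given by \eqref{scal}. Now
\[
S=-2\ell\,\frac{\ddot a}{a}+\ell(\ell-1)\frac{1-\dot a^2}{a^2}
\]
is a regular second order equation for $a$, and $\tilde a_\eps(0)=\hat a_\eps(0)$. At $t=0$ we have $f_0=O(\eps)$, so $\hat f_\eps\hat Q_\eps=O(\eps^2)$ there. By \eqref{q12} this means
\[
\partial_t\hat a_\eps(0)=\frac{\kappa\,\hat a_\eps(0)}{\partial_t\hat f_\eps(0)}+O(\eps^2)=\partial_t\tilde a_\eps(0)+O(\eps^2).
\]
This gives the first estimate in \eqref{close}. The second follows from the regular equation \eqref{lapt}, for which $\tilde f_\eps$ and $\hat f_\eps$ have the same initial data.

Use the model on $\{|t|\le\eta\}$, use $(\hat g_\eps,\hat f_\eps)$ outside $\{|t|<2\eta\}$, and interpolate with a fixed cut-off in between. The error in \eqref{lap} is $O(\eps^2)$. We remove it by applying Lemma \ref{lem_corr} on each of the two annuli $\{\eta/2<|t|<3\eta\}$, where the limiting right-hand side is $-mx\not\equiv0$. We obtain an invariant solution $(g_\eps,f_\eps)$ to \eqref{lap} that differs from $(\hat g_\eps,\hat f_\eps)$ by $O(\eps^2)$.

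On $\{|t|\le\eta/2\}$ it is the model, so $Q>0$ for $t\ne0$ when $\eps>0$. On the rest of $\Sph^m$, the function $|f_\eps|$ is bounded away from zero and $B$ is uniformly positive. There, \eqref{firstorder} gives $Q=\eps B+O(\eps^2)>0$. So $(g_\eps,f_\eps)$ is admissible with $\kappa\ne0$, and Proposition \ref{prop_real} applies. As $\eps\to0$ we have $g_\eps\to g_0$, $\varphi_\eps^*h_\eps=Q\to0$, and
\[
w_\eps=\frac{\Lambda_\eps}{m\kappa}f_\eps-1\longrightarrow\frac{x-c}{-c}-1=Ax .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm_sum}}

We first present $M$ as a union of \emph{pieces} with positive Ricci curvature, each carrying a sign, joined by \emph{necks} that connect pieces of opposite signs. Take one sphere with the sign $-$. Join it by one neck to each summand of positive Ricci curvature. Join it also to a further sphere, by one more neck than the number of summands $\Sph^1\times\Sph^{m-1}$. All pieces other than the first sphere get the sign $+$. Our necks will be $O(m)$-invariant, so they can be attached with either orientation.

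On each piece $E$ we mark the $n_E\ge1$ points where necks are to be attached, and we write $E^*$ for the complement of these points. Let $\omega$ be the volume of $\Sph^\ell$.

\begin{lemma}\label{lem_pieces}
There are constants $c\in(0,1)$ and $a_1\in(0,c^2)$ with the following property. Each $E^*$ carries a metric $g_E$ with $\Ric>0$ and a function $u_E$ with $\Delta u_E=-1$, and each marked point has a punctured neighbourhood $(0,a_1]\times\Sph^\ell$ on which
\begin{equation}\label{end}
g_E=\frac{\di a^2}{\psi(a)^2}+a^2\sigma,\qquad\psi(a)=c-\sqrt a,\qquad u_E=u_0(a).
\end{equation}
Here $u_0$ is the same function for all the marked points, determined by
\begin{equation}\label{u0}
a^\ell\psi\,u_0'=\frac1\omega-\int_0^a\frac{s^\ell}{\psi(s)}\,\di s>0,\qquad u_0(a_1)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Scale the metric $g$ of $E$ to have volume $n_E$. We first give it constant curvature $1$ near each marked point, a standard deformation (cf.\ \cite{wraith}). In normal coordinates the metric $g_1$ of curvature $1$ satisfies $g_1-g=O(r^2)$. Let $\chi(r)$ be a logarithmic cut-off, equal to $1$ near $0$, supported in $\{r\le r_0\}$, and with $r|\chi'|+r^2|\chi''|\le r_0$. Then $g+\chi(g_1-g)$ has Ricci tensor
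\[
(1-\chi)\Ric_g+\chi\Ric_{g_1}+O(r_0),
\]
which is positive for small $r_0$.

Near each marked point the metric is now $\psi^{-2}\di a^2+a^2\sigma$ with $\psi=\sqrt{1-a^2}$, for $a\le a_2$. We take the same small $a_2$ for all points. The Ricci eigenvalues of a metric of this form are
\[
-\ell\,\frac{\psi\psi'}{a}\qquad\text{and}\qquad(\ell-1)\frac{1-\psi^2}{a^2}-\frac{\psi\psi'}{a}.
\]
Choose $c\in(\sqrt{1-a_2^2},1)$. Replace $\psi$ by a function with $\psi'<0$ that is unchanged near $a_2$ and equals $c-\sqrt a$ near $0$. The Ricci curvature stays positive, and
\begin{equation}\label{riclow}
\Ric\ge C^{-1}a^{-3/2}\,g\qquad\text{for small }a .
\end{equation}
The total change of volume is as small as we wish. We undo it by a small conformal change in a fixed ball away from the marked points, so that the volume is again $n_E$.

Fix a solution $u_0$ of the differential equation in \eqref{u0} near $a=0$. It satisfies $\Delta u_0=-1$, and its flux through $\{a=\rho\}$ tends to $1$ as $\rho\to0$. Let $\hat u$ be a smooth function on $E^*$ that equals $u_0$ near every marked point. Then $1+\Delta\hat u$ has compact support in $E^*$, and its integral is $\mathrm{vol}(E)-n_E=0$.

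The metric is uniformly equivalent to a smooth metric on $E$. Hence $\Delta v=-(1+\Delta\hat u)$ has a weak solution $v\in H^1(E)$, which is bounded by the De Giorgi--Nash--Moser theorem. Near a marked point $v$ is weakly harmonic, so its flux through $\{a=\rho\}$ is zero. Interior estimates and scaling give $|\nabla^iv|\le C_ia^{-i}$.

Put $u=\hat u+\chi_\rho v$, where $\chi_\rho$ is a rescaled cut-off that vanishes on $\{a\le\rho\}$ and equals $1$ outside $\{a<2\rho\}$. Then $\Delta u=-1$ except on the annuli $\{\rho\le a\le2\rho\}$, and on each of these the error has integral zero.

On $\{\rho/2<a<4\rho\}$, multiply the metric by $\rho^{-2}$ and $u$ by $\rho^{\ell-1}$. As $\rho\to0$, the rescaled metrics converge smoothly to a cone metric, and the rescaled functions converge to a non-zero multiple of $(a/\rho)^{1-\ell}$. The rescaled error is $O(\rho^{\ell-1})$ in every $C^i$ norm. Lemma \ref{lem_corr} removes it by changing the rescaled metric by $O(\rho^{\ell-1})=O(\rho)$ in $C^2$. By \eqref{riclow}, the rescaled Ricci curvature is at least $C^{-1}\rho^{1/2}$, so it remains positive for small $\rho$.

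Fix such a $\rho$, the same for all pieces, and choose $a_1<\rho/2$ so small that the inequality in \eqref{u0} holds on $(0,a_1]$. Subtracting the constant $u_0(a_1)$ from all the functions concludes the proof.
\end{proof}

We now construct an admissible pair with $\kappa=0$, and then perturb $\kappa$.

\smallskip
\noindent\textbf{Step 1: the neck.} Let $\kappa=0$. On a region where $f,\dot a>0$, regard $f$ and $\tilde\psi=\dot a/f$ as functions of $a$. Then \eqref{lapt} and the first formula in \eqref{q12} become
\begin{equation}\label{acoord}
g=\frac{\di a^2}{\tilde\psi^2f^2}+a^2\sigma,\qquad\big(a^\ell\tilde\psi ff'\big)'=-\Lambda\frac{a^\ell}{\tilde\psi},\qquad q_1=-\ell\,\frac{f^2\tilde\psi\tilde\psi'}{a}.
\end{equation}
For small $a_0>0$, define $k$, $\Lambda$ and $\eps$ by
\[
k=\frac{(\ell-1)c}{2a_0},\qquad\Lambda=\omega a_0^\ell k,\qquad\eps\,\frac{\mu_1+\mu_2}{\ell}=\ell-1-\Lambda a_0^2-2a_0k\,\psi(a_0).
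\]
As $a_0\to0$ we have $\Lambda\to0$, and the last expression tends to $(\ell-1)(1-c^2)$. So $\eps>0$.

Consider the model with parameters $(a_0,k,\Lambda,0,\eps)$. Evaluating \eqref{q12} at $t=0$ gives $q_2(0)=\ell-1-\Lambda a_0^2-2a_0\ddot a(0)$, whence $\ddot a(0)=k\psi(a_0)>0$. For small $t>0$ the model thus has the form \eqref{acoord}. Its function $\tilde\psi$ tends to $\psi(a_0)$ as $a\to a_0$, and $\tilde\psi'<0$ because $q_1>0$.

Since $\psi(a_0)>\psi(2a_0)$, we can extend $\tilde\psi$ from a small right neighbourhood of $a_0$ to $[a_0,a_1]$, so that $\tilde\psi'<0$ on $(a_0,a_1]$ and $\tilde\psi=\psi$ on $[2a_0,a_1]$. Define $f>0$ on $(a_0,a_1]$ by
\begin{equation}\label{fneck}
f(a)^2=2\Lambda\int_{a_0}^a\frac{1}{s^\ell\tilde\psi(s)}\Big(\frac1\omega-\int_{a_0}^s\frac{r^\ell}{\tilde\psi(r)}\,\di r\Big)\di s ,
\end{equation}
and define $g$ by \eqref{acoord}. For small $a_0$ the bracket is positive by \eqref{u0}, so $f'>0$. The pair $(g,f)$ solves \eqref{lap}. It agrees with the model near $a_0$, since $a^\ell\tilde\psi ff'=a^\ell\dot f$ has the same initial value $\Lambda/\omega=a_0^\ell k$.

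By \eqref{acoord}, $q_1>0$ on $(a_0,a_1]$. As $f$ and $a$ are increasing, \eqref{cons} shows that $\ell q_2-a^2q_1$ increases from its positive initial value. Hence $Q>0$ on $(a_0,a_1]$. Extending $a$ evenly and $f$ oddly across $t=0$, we obtain a smooth neck with two isometric halves.

Let $f_1=f(a_1)$. Substituting $s=a_0s'$ in \eqref{fneck} and using dominated convergence, we find
\[
f_1^2\longrightarrow(\ell-1)c\int_1^\infty\frac{\di s'}{c\,s'^{\,\ell}}=1\qquad\text{as }a_0\to0 .
\]
Comparing \eqref{fneck} with \eqref{u0}, we conclude that
\begin{equation}\label{neckconv}
g\to g_E,\qquad\frac{f-f_1}{\Lambda}\to u_0\qquad\text{smoothly on compact subsets of }(0,a_1].
\end{equation}

\smallskip
\noindent\textbf{Step 2: attaching the pieces.} Let $E'$ be the compact manifold obtained from $E$ by removing the sets $\{a<a_1/8\}$. For small $\Lambda$, the Dirichlet problem
\[
\Delta_{g_E}u_\Lambda=-f_1-\Lambda u_\Lambda\ \text{ on }E',\qquad u_\Lambda=u_E\ \text{ on }\partial E'
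\]
is uniquely solvable, and $u_\Lambda\to u_E$ smoothly as $a_0\to0$. The function $f_1+\Lambda u_\Lambda$ solves \eqref{lap} with $\kappa=0$.

At each marked point we attach one half of the neck. On $\{a_1/4\le a\le a_1/2\}$ we interpolate, with a fixed cut-off, between $(g,(f-f_1)/\Lambda)$ and $(g_E,u_\Lambda)$. Call $u$ the interpolated function. By \eqref{neckconv}, both pairs converge to $(g_E,u_0)$ on $\{a_1/8\le a\le a_1\}$, where $\di u_0\ne0$. The right-hand side $-f_1-\Lambda u$ converges to $-1$. So Lemma \ref{lem_corr} corrects the metric in such a way that $f=f_1+\Lambda u$ solves \eqref{lap}.

On $E'$ we now have $g\to g_E$ and $f\to1$ smoothly, and $\Lambda\to0$. Thus $Q\to\Ric_{g_E}$, and $Q>0$ on $E'$ for small $a_0$. We use $f$ on the pieces with sign $+$ and $-f$ on the piece with sign $-$. The result is an admissible pair $(g,f)$ on $M$ with $\kappa=0$. From now on $a_0$ is fixed.

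\smallskip
\noindent\textbf{Step 3: perturbing $\kappa$.} Choose $\eta>0$ so that in each neck $(g,f)$ is the model on $\{|t|\le4\eta\}$, and so that the models with parameters $(a_0,k,\Lambda,\kappa,\eps)$ are defined there for all small $\kappa$. Let $\Omega$ be the complement in $M$ of the collars $\{|t|<\eta\}$.

On $\Omega$, boundary included, $|f|$ is a positive solution of $(\Delta+\Lambda)|f|=0$. So $\Lambda$ lies strictly below the first Dirichlet eigenvalue of each component of $\Omega$. We can therefore solve $(\Delta+\Lambda)v=m$ on $\Omega$ with $v=0$ on $\partial\Omega$. Then $(g,f+\kappa v)$ satisfies \eqref{lap} with constants $\Lambda,\kappa$.

On $\{2\eta\le|t|\le3\eta\}$ we interpolate between this pair and the model with parameter $\kappa$. Both converge smoothly to $(g,f)$ as $\kappa\to0$. We remove the error by Lemma \ref{lem_corr} on the annuli $\{\eta<|t|<4\eta\}$, where $\di f\ne0$ and $\Lambda f\not\equiv0$. For small $\kappa$, the new tensor $Q$ is positive on the compact set $\Omega$ by continuity, and on $\{0<|t|\le\eta\}$ by Lemma \ref{lem_model}. We have obtained an admissible pair with $\kappa\ne0$, and Proposition \ref{prop_real} concludes the proof. \qed

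\section{Proof of Proposition \ref{prop_rigid}}\label{sec_rigid}

Put $f=1+w$, $\Lambda=S^\varphi/\ell>0$ and $\kappa=\Lambda/m$, so that \eqref{lap} and \eqref{sys} hold. On $\{f=0\}$ we have $\Hess(f)=\kappa g$. Hence the critical points of $f$ on this set are isolated strict minima, and the rest of it is a closed hypersurface $\Sigma=\partial\{f<0\}$ along which $|\nabla f|$ is locally constant.

If $f\ge0$, then \eqref{KW} gives $T^\varphi=0$. By Obata's theorem $g$ is round with $S=S^\varphi$, so $\varphi$ is constant. Assume then that $\{f<0\}\ne\emptyset$.

On $\{f\ne0\}$ we have $\tau(\varphi)=-\di\varphi(\nabla\log|f|)$ and
\[
\Ric-\Hess(\log|f|)\ge\alpha\varphi^*h+\Big(\Lambda-\frac\kappa f\Big)g .
\]
The Bochner formula, the curvature bound and $|\di\varphi|^4\le m|\varphi^*h|^2$ give
\begin{align*}
\frac{1}{2f}\diver\big(f\nabla|\di\varphi|^2\big)&\ge\Big(\Lambda-\frac\kappa f\Big)|\di\varphi|^2+\alpha|\varphi^*h|^2-\frac{\alpha}{m-1}\big(|\di\varphi|^4-|\varphi^*h|^2\big)\\
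&\ge\Big(\Lambda-\frac\kappa f\Big)|\di\varphi|^2 .
\end{align*}
Multiply by $|f|$ and integrate over $\{f<0\}$. There is no boundary term, so $\di\varphi=0$ on $\{f<0\}$. In particular, $\di\varphi$ vanishes to infinite order along $\Sigma$.

To cross $\Sigma$ we use strong unique continuation. Let $a^{ij}$ be a Lipschitz, real symmetric, uniformly elliptic matrix on a domain. A smooth vector-valued function $U$ that satisfies $|a^{ij}\partial_i\partial_jU|\le C(|U|+|\partial U|)$ and vanishes to infinite order at a point is identically zero. See \cite{aks} and \cite[Theorem 17.2.6]{horm}; the Carleman inequalities used there can be summed over the components of $U$.

Near a component of $\Sigma$, on the side $\{f>0\}$, let $t$ be the distance from $\Sigma$ and let $k=|\nabla f|$ on that component. Consider the metric $\hat g=g+k^{-2}f^2\di\vartheta^2$, with $\vartheta\in\R/2\pi\mathbb Z$. Since $f/k=t+O(t^2)$, it extends to a Lipschitz metric across $z=0$ in the coordinate $z=te^{i\vartheta}$. The $\vartheta$-independent lift $\hat\varphi$ of $\varphi$ is smooth, because $\di\varphi$ vanishes to infinite order at $t=0$. By \eqref{sys}, it is $\hat g$-harmonic for $z\ne0$. In local coordinates it therefore satisfies $|\hat g^{ij}\partial_i\partial_j\hat\varphi|\le C|\partial\hat\varphi|$, and it must be constant near $z=0$.

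Every component of $\{f>0\}$ is adjacent to $\Sigma$, since the other zeros of $f$ are isolated and $M$ is connected. Unique continuation within each component now gives $\di\varphi\equiv0$. \qed

\end{document}
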